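\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Thurston-Andreev theorem for arbitrary convex angles on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We prove an existence and uniqueness theorem for disk patterns on closed surfaces with $\chi(M)<0$, in which the intersection angles may lie anywhere in $(0,\pi)$ and the associated polyhedron has finite vertices. Such angles cannot always be realized exactly. We read each prescribed angle as a lower bound, which may be exceeded only at an edge that has shrunk to a point. With this convention no circuit inequalities are needed. Apart from a locally finite union of hyperplanes, every assignment satisfying the necessary condition at the vertices belongs to exactly one polyhedron. That polyhedron is the unique maximizer of hyperbolic volume under the bounds. A necessary and sufficient criterion for exact realization follows.

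Andreev \cite{An} and Thurston \cite{Th} treated non-obtuse angles. When all vertices are ideal, arbitrary convex angles were characterized by Rivin \cite{Ri} on the sphere and by Leibon \cite{Le} for $\chi(M)<0$; see also \cite{BS}, and \cite{S2} for hyperideal vertices. Leibon closed his paper by asking for an extension of his theorems and of his volume principle to the non-ideal case. With finite vertices one should not expect linear conditions to describe the realizable angles: on the sphere D\'{\i}az \cite{Di} showed that they need not form a convex set. Hodgson and Rivin \cite{HR} and Schlenker \cite{S1} characterize such polyhedra by their polar metrics, which leaves the combinatorics undetermined. Zhou \cite{Z1,Z2} realizes obtuse angles under additional inequalities and records the general problem as open.

The closest earlier work is the recent proof by Li and Xiang \cite{LX} that a compact convex polyhedron in $H^3$ is determined by its combinatorics and dihedral angles. Along a specially chosen path of angles they follow quotient polyhedra whose collapsed edges impose distance bounds in the polar faces, and they use equilibrium stresses to detect when a vertex splits. The strict patterns below are the analogue of their continuation states. Here such objects are shown to exist and to be unique for general data.

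Our proof is by degree theory, a method applied to circle patterns by Zhou. Its main outside input is the local rigidity theorem of Mazzeo, Montcouquiol and Weiss \cite{MM,Mo,We}. To compute local degrees we flatten a polyhedron onto its base. As in Bonahon's work on almost Fuchsian groups \cite{Bo}, the problem then becomes one of minimizing length over Teichm\"uller space. We handle it with Wolf's expansion \cite{W1,W2}, much as Kajigaya and Tanaka \cite{KT} handle the energy of a graph.

Section \ref{state} sets up the notation and states the results. Section \ref{degree} proves existence and uniqueness, and section \ref{volume} proves the volume principle. The last section discusses interstices and the cases left open, which include the sphere.

\section{Statements and Notation}\label{state}

\subsection{Disk Patterns and Their Polyhedra}

Let $M$ be a closed connected oriented surface with $\chi(M)<0$, and let $\Gamma=\pi_1(M)$. A \emph{polygonal decomposition} $G$ is a cell decomposition of $M$ whose lift to the universal cover has a simple $1$-skeleton, has faces bounded by simple cycles, and has any two faces meeting in at most one edge or one vertex. Its vertices are called \emph{nodes}. They index the disks, and each has degree at least three. We work in the lift, with equivariant data. However, $E$ denotes the finite set of edges in $M$, and sums over all edges run over $E$.

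A \emph{weight} is a vector $\psi\in(0,\pi)^E$. It prescribes the intersection angle $\pi-\psi_e$ at $e$. The length of an edge path is the sum of its weights. Call $\psi$ \emph{admissible} if the boundary of every face has length less than $2\pi$. This is necessary for the corresponding vertex of the polyhedron to be finite.

View $H^2$ as the hyperboloid in $\R^{2,1}$. Identify $H^2\times(-1,1)$ with $H^3\subset\R^{3,1}$ by $(x,\zeta)\mapsto(x,\zeta)/\sqrt{1-\zeta^2}$. For a future timelike $p\in\R^{2,1}$ put $|p|=\sqrt{-\ip pp}$ and
\[ \ell_p(x)=-\ip xp=|p|\cosh d(x,p/|p|). \]
If $|p|<1$ then $\{\ell_p<1\}$ is a disk, and the graph of $\ell_p$ over it is a plane with upward unit normal
\[ n(p)=(p,1)/\sqrt{1-|p|^2}. \]
Two such planes which meet have exterior dihedral angle $b(p,q)=\arccos\ip{n(p)}{n(q)}$. Their disks have intersection angle $\pi-b(p,q)$.

Using Fricke coordinates, fix an action of $\Gamma$ on $H^2$ for each point $\sigma$ of Teichm\"uller space. A \emph{polyhedron} is a pair $P=(\sigma,u)$, where $u$ is the minimum of the $\ell_p$ over finitely many orbits of future timelike vectors. We call $P$ \emph{compact} if $u<1$, so that the disks cover the surface. When $u\le1$ the region $0\le\zeta\le u(x)$ is convex, and $\Vol(P)$ is the volume of its quotient by $\Gamma$.

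The domains on which $u$ is a single $\ell_p$ tile $H^2$ by compact convex polygons. This tiling is the \emph{diagram}, and it consists of \emph{cells}, \emph{ridges} and \emph{vertices}. Say that $p$ \emph{supports} at $x$ if $\ell_p\ge u$, with equality at $x$. The set where equality holds is then a cell, a ridge or a vertex. Inside a cell $C$ just one vector $p_C$ supports. Inside the ridge between $C$ and $C'$ the supporting vectors form the \emph{dual segment} $[p_C,p_{C'}]$. Distinct dual segments meet only in common endpoints.

If $u(x)<1$ and $X\in H^3$ is the point of the graph over $x$, the normals of the vectors supporting at $x$ lie on the unit sphere of the Euclidean space $X^\perp$. They form a convex subset of the open hemisphere where the last coordinate is positive. At a vertex this subset is the \emph{polar polygon}. Its side lengths are the exterior angles, so these sum to less than $2\pi$. At an ideal vertex, where $u=1$, the exterior angles sum to $2\pi$.

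\begin{definition}
A pattern is a triple $z=(\sigma,u,x)$, where $x$ assigns a point $x_t\in H^2$ to each face $t$ of $G$, for which there are future timelike vectors $p_i$, one for each node, with $u=\min\ell_{p_i}$ and the following properties.
\begin{enumerate}
\item[(P1)] If $i$ is a node of $t$ then $p_i$ supports at $x_t$.
\item[(P2)] Let the edge from $i$ to $j$ have $t$ on its right and $t'$ on its left. If $x_t\ne x_{t'}$, then $\ell_{p_i}<\ell_{p_j}$ to the left of the line directed from $x_t$ to $x_{t'}$.
\end{enumerate}
\end{definition}

The \emph{segment} of this edge $e$ is $[x_t,x_{t'}]$, and $d_e$ is its length. Call $e$ \emph{live} if $d_e>0$ and \emph{collapsed} otherwise. Write $b_e=b(p_i,p_j)$. Patterns are topologized by convergence of $\sigma$ and $x$ and locally uniform convergence of $u$.

\begin{definition}
A pattern is taut for $\psi$ if it is compact and the $p_i$ can be chosen so that
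\[ b_e\le\psi_e\ \text{ for every edge},\qquad b_e=\psi_e\ \text{ for every live edge}. \]
It is a realization of $\psi$ if, in addition, $x$ identifies the dual of $G$ with the diagram.
\end{definition}

A realization is thus a convex disk pattern with exactly the prescribed combinatorics and angles. In a general taut pattern edges may collapse, and whole faces may be lost.

\subsection{The Existence and Uniqueness Theorem}

An \emph{equator} is a simple cycle in the lift of $G$ of length exactly $2\pi$, such that every edge joining two of its nodes is at least as long as the shorter arc between them. The weights with an equator lie in a locally finite union of hyperplanes.

\begin{theorem}\label{main}
Let $G$ be a polygonal decomposition and $\psi$ an admissible weight. All taut patterns for $\psi$ have the same polyhedron $P(\psi)$. If $\psi$ has no equator then a taut pattern exists. The set of $\psi$ for which one exists is open, and $P(\psi)$ is continuous there.
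\end{theorem}

\begin{theorem}\label{vol}
Suppose $P(\psi)$ exists. If $Q$ is the polyhedron of any compact pattern with $b_e\le\psi_e$ for all $e$, then $\Vol(Q)\le\Vol(P(\psi))$, with equality only if $Q=P(\psi)$.
\end{theorem}

\begin{corollary}\label{alt}
A weight has at most one realization. If $\psi$ is admissible and has no equator, then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\psi$ has a realization.
\item[(b)] Some taut pattern for $\psi$ has fewer than $|E|$ ridges modulo $\Gamma$.
\end{enumerate}
\end{corollary}

The obstructions in (b) are described concretely below. Linear inequalities can rule them out, which gives a sub-ideal counterpart of the theorems of Rivin and Leibon.

\begin{corollary}\label{lin}
Let $\psi$ be admissible and have no equator. If every simple cycle in the lift of $G$, other than a face boundary, has length at least $2\pi$, then $\psi$ has a unique realization.
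\end{corollary}

\subsection{The Shape of a Pattern}\label{shape}

For a node $i$ let $c_i$ be the closed polygon through the points $x_t$, with the faces $t\ni i$ taken counterclockwise.

\begin{lemma}\label{path}
In any pattern the live segments and the points $x_t$ lie in ridges. For each cell $C$ there is a node $i(C)$ with vector $p_C$ whose polygon runs once around $\partial C$. No other node with this vector has a live edge.

Let $y$ be an interior point of the ridge between $C$ and $C'$, different from all $x_t$. The edges whose segments contain $y$ form a simple path from $i(C)$ to $i(C')$, along which the $p_i$ move monotonically through $[p_C,p_{C'}]$.
\end{lemma}

\begin{proof}
Two distinct vectors support along a live segment, so it lies in a ridge. If $x_t$ were inside a cell, all edges of $t$ would be collapsed. The same would hold for the neighbouring faces, and $x$ would be constant, contrary to equivariance.

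Let $w_i$ be the winding number of $c_i$. Since $x$ extends to a map of degree one from $M$, we have $\sum_iw_i=1$ off the ridges. The polygon $c_i$ lies in the convex set where $p_i$ supports. So $w_i$ vanishes unless $p_i=p_C$ for some $C$, and then it is constant inside $C$ and zero outside.

Orient the edges whose segments contain $y$ so that their vectors move from $p_C$ toward $p_{C'}$. By (P2) all these segments have $C$ on their left. Hence at each node $i$ the out-degree minus the in-degree is $w_i(C)-w_i(C')$. This vanishes if $p_i$ is interior to the dual segment. If $p_i=p_C$ the in-degree is zero, so the out-degree is $w_i(C)$. These non-negative integers sum to one, which singles out $i(C)$ independently of $y$. The same holds at $C'$. A finite acyclic graph with these degrees is a single path, and the remaining assertions follow.
\end{proof}

In particular the exterior angle along the ridge is the sum of the $b_e$ along the path.

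Call a pattern \emph{reduced} if every $x_t$ is a vertex. Any pattern can be made reduced: choose a point $y$ as above on each ridge, equivariantly, and slide the $x_t$ away from $y$ to the ends of the ridge. This keeps the $p_i$ and creates no live edges, so it preserves the polyhedron and tautness.

In a reduced pattern each ridge $r$ has a single path $H_r$. The live edges form the connected graph $H=\bigcup H_r$, a subdivision of the dual graph of the diagram. If the pattern is taut, then $z$ and $\psi$ determine the vectors at the nodes of $H$.

An obstruction in corollary \ref{alt}(b) therefore consists of a proper subgraph $H$ of $G$ and a compact polyhedron dual to $H$. Its exterior angles are the lengths of the paths $H_r$, and the rest of $G$ can be drawn in its polar polygons with each edge $e$ of length at most $\psi_e$.

Two reduced patterns have the same \emph{type} if they have the same live edges and $x_t\mapsto x'_t$ is an isomorphism of their diagrams. There are countably many types.

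\begin{lemma}\label{type}
A pattern close enough to a reduced pattern $z$, and with the same live edges, is reduced and has the type of $z$.
\end{lemma}

\begin{proof}
Its polygons $c_{i(C)}$ still have winding number one somewhere, so they bound cells. All other nodes have at most two live edges and give no cell. The segments of the edges in a path $H_r$ coincide, and consecutive live segments of $c_{i(C)}$ are still not collinear. So the cells have the same sides and are glued in the same way.
\end{proof}

\begin{fact}[\cite{MM,Mo,We}]\label{local}
The hyperbolic cone structures on a closed orientable $3$-manifold with a fixed singular graph, and all cone angles less than $2\pi$, are locally parametrized by their cone angles.
\end{fact}

Reflect a compact polyhedron in its base and double the result along its boundary. This gives such a cone structure on $M\times S^1$, whose holonomy determines $\sigma$ and the face planes. Hence \emph{the dihedral angles are a locally injective function on the compact polyhedra with a given combinatorial diagram}. In particular the taut patterns for a given $\psi$ have only countably many polyhedra.

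\begin{proof}[Proof of the corollaries from theorem \ref{main}]
Take a reduced taut pattern. If an edge is collapsed, there are fewer than $|E|$ ridges. If none is, every node has at least three live edges, so every $H_r$ is a single edge and we have a realization. Uniqueness of the polyhedron gives corollary \ref{alt}.

For corollary \ref{lin}, the paths $H_r$ around a vertex form a simple cycle of length less than $2\pi$, hence a face boundary. A live edge lies on two such cycles, so all edges of its two faces are live. By connectedness all edges are live.
\end{proof}

\section{The Degree Argument}\label{degree}

We first reduce to triangles. Triangulate each face by diagonals. Give a diagonal the length of the shorter boundary arc between its ends, plus a small $\eta>0$. The new weight is admissible. If $b_e\le\psi_e$ on the old edges of a compact pattern, the spherical triangle inequality, applied triangle by triangle, gives $b_e\le\psi_e-\eta$ on each diagonal. So diagonals are collapsed in any taut pattern, and the two problems have the same taut patterns. From now on all faces are triangles.

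Let $\mathcal R$ be the set of patterns, compact or not, in which $x$ identifies the dual of $G$ with the diagram. In the coordinates $(\sigma,p)$ it is an open set of dimension $-3\chi(M)+3\#\{\text{nodes}\}=|E|$. It is non-empty, since it contains the power diagram of Thurston's circle packing with nerve $G$ \cite{Th}.

Multiplying $u$ and the $p_i$ by $\tau>0$ does not change the diagram. Denote the resulting pattern by $\tau z$, and put
\[ b^\tau_e=\frac{b(\tau p_i,\tau p_j)}{\tau},\qquad b^0_e=m_e=\sqrt{\ip{p_j-p_i}{p_j-p_i}}. \]
Then $b_e^\tau$ is continuous at $\tau=0$. Let $\Omega$ be the connected set of pairs $(\tau,\psi)\in[0,1]\times(0,\infty)^E$ such that $\tau=0$ or $\tau\psi$ is admissible. Call $z$ taut for $(\tau,\psi)$ if $\tau u<1$ and the conditions for tautness hold with $b^\tau$ in place of $b$. Call it \emph{strict} if moreover it is reduced and the $p_i$ can be chosen with $b^\tau_e<\psi_e$ on all collapsed edges.

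On $\mathcal R_\tau=\{z\in\mathcal R:\tau u<1\}$ define, for $0<\epsilon\le1$,
\[ \Phi_{\tau,\epsilon}(z)_e=\sqrt{(b_e^\tau)^2+\epsilon^2m_e^2/d_e^2}. \]
The equation $\Phi_{\tau,\epsilon}=\psi$ is a smoothed form of tautness. The next three lemmas are proved in sections \ref{pcomp}, \ref{pflat} and \ref{piso}.

\begin{lemma}\label{comp}
Suppose $\Phi_{\tau_k,\epsilon_k}(z_k)=\psi_k$, where $(\tau_k,\psi_k)\to(\tau,\psi)\in\Omega$ and $\epsilon_k\to\epsilon$. Then a subsequence of the $z_k$ converges, along with its vectors, to a pattern $z$. If $\epsilon>0$ then $z\in\mathcal R_\tau$. If $\epsilon=0$ then $b^\tau_e=\psi_e$ on the live edges, and either $z$ is taut, or $\tau z$ has an ideal vertex and its live edges contain an equator for $\tau\psi$.
\end{lemma}

\begin{lemma}\label{flat}
The map $\Phi_{0,\epsilon}$ is injective. A strict pattern for $(0,\psi)$ is the only taut pattern for $(0,\psi)$.
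\end{lemma}

\begin{lemma}\label{iso}
Let $z$ be strict for $(\tau,\psi)$, with $\tau>0$. Then $z$ has a neighbourhood which, for each parameter near $(\tau,\psi)$, contains at most one taut pattern. That pattern has the type of $z$.
\end{lemma}

By lemma \ref{comp} the Brouwer degree of $\Phi_{\tau,\epsilon}$ at $\psi$ is defined and independent of $(\tau,\psi,\epsilon)$. By lemma \ref{flat} it is $\pm1$. Orient $\mathcal R$ so that it is $1$.

Let $\Lambda(\tau,\psi)$ be the set of all limits in lemma \ref{comp} with $\epsilon=0$. It is non-empty and compact, and it depends upper semicontinuously on $(\tau,\psi)$. Let $W$ be an open set of patterns whose boundary misses $\Lambda(\tau,\psi)$. For $(\tau',\psi',\epsilon)$ near $(\tau,\psi,0)$ no solution of $\Phi_{\tau',\epsilon}=\psi'$ lies on $\partial W$. So the degree of this equation in $W$ has a single value, written $\deg(W;\tau,\psi)$. It is locally constant in $(\tau,\psi)$, and it vanishes if $W$ misses $\Lambda(\tau,\psi)$.

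For $\tau>0$ define the \emph{index} of a strict pattern to be the degree of a small neighbourhood. By lemma \ref{iso} the index is well defined. It is also constant along any path of triples $(\tau,\psi,z)$ with $\tau>0$ and $z$ strict.

\begin{proposition}\label{one}
Every strict pattern has index one.
\end{proposition}

\begin{proof}
Let $z$ be strict for $(1,\psi)$, with live graph $H$, and fix vectors $p_i$ which show this. We keep $z$ fixed and move the parameter. On $H$ the weights will always be the $b^\tau_e$ of $z$.

First change the other weights linearly to $b_e+\eta$. Then decrease $\tau$, keeping them equal to $b^\tau_e+\eta$. For small $\eta>0$ this path stays in $\Omega$, because the three normals of a face lie in an open hemisphere. Once $\tau$ is small, raise the weights off $H$ to a fixed large constant $K>\pi\max u$. Call the resulting weight $\psi^\tau$. The pattern $z$ has been strict throughout, so its index $\iota$ has not changed. It is also strict for $(0,\psi^0)$.

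By lemma \ref{flat}, $\Lambda(0,\psi^0)=\{z\}$. So for small $\tau$ every $z'\in\Lambda(\tau,\psi^\tau)$ is taut and close to $z$. The edges of $H$ are live in $z'$. The others are collapsed, since $b^\tau_e\le\pi\max u'<K$ by inequality (\ref{edge}) below. By lemma \ref{type}, $z'$ has the type of $z$, and it is strict. Therefore $\Lambda(\tau,\psi^\tau)$ is finite, and the indices of its elements sum to $1$.

Near $z$ the patterns of its type form a real analytic set, given by the incidence equations between the $x_t$ and the $p_C$. Such a set is locally path connected. So $z'$ is joined to $z$ by a path of such patterns staying close to $z$. Along this path, divide the scaled angle of each ridge $r$ among the edges of $H_r$ in the proportions of $\psi^\tau$, and keep the weight $K$ elsewhere. This is a path of strict patterns, with parameter $(\tau,\psi^\tau)$ at both ends. So every $z'$ has index $\iota$. A positive multiple of the integer $\iota$ equals $1$, and hence $\iota=1$.
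\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Put $\tau=1$ and drop it from the notation. If there is no equator, any element of $\Lambda(\psi)$ is taut. Only equators of the original decomposition matter here. Indeed, the inequality $b_e\le\psi_e-\eta$ on diagonals passes to the limit and prevents them from being live.

Call $\psi$ \emph{generic} if $\pi$ and the $\psi_e$ are rationally independent and every reduced taut pattern is strict. Almost every $\psi$ is generic. To see this, fix a type and fix the weights on its live graph $H$. There are countably many patterns of this type with the right angles. For each of them consider
\[ \min_p\ \max_{e\notin H}\ (b_e-\psi_e), \]
where the vectors off $H$ range over the compact set allowed by (P1). The pattern is taut but not strict exactly when this number vanishes. That happens only once when a common constant is added to all weights off $H$. The exceptional set is measurable, being the projection of a Borel set, so it is null by Fubini's theorem.

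Let $\psi$ be generic. In a taut pattern, the edges whose segments lie in a given ridge belong to different $\Gamma$-orbits. All the paths of lemma \ref{path} for this ridge have the same length, so by independence they coincide. Thus every taut pattern is reduced, and hence strict. By proposition \ref{one} each has index one, and so lies in $\Lambda(\psi)$. There is no equator and the total degree is one. So there is exactly one taut pattern, and $P(\psi)$ is defined for generic $\psi$.

Now let $\psi$ be any admissible weight. Fix a metric on the space of polyhedra. Call a ball $B$ \emph{clean} if its boundary contains no polyhedron of an element of $\Lambda(\psi)$. The patterns with polyhedron in $B$ then have a degree which is constant near $\psi$. Consequently:
\begin{equation}\label{dich}
\text{$P(\psi')\in B$ holds either for all generic $\psi'$ near $\psi$, or for none.}
\end{equation}

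Let $P$ be the polyhedron of a taut pattern $z$ for $\psi$, which we may take to be reduced. Small balls $B$ about $P$ contain only compact polyhedra, so all but countably many of them are clean. Raising the weights of the collapsed edges slightly makes $z$ strict. Since its index is one, there are generic $\psi'$ arbitrarily near $\psi$ with $P(\psi')\in B$. By (\ref{dich}), $P$ is the limit of $P(\psi')$ as $\psi'\to\psi$ through generic weights. This proves uniqueness.

Finally, if $\psi''$ is near $\psi$, the taut patterns for generic weights tending to $\psi''$ accumulate at a pattern with polyhedron in $\overline B$. That pattern is compact, hence taut. This proves openness and continuity.
\end{proof}

\subsection{Compactness: The Proof of Lemma \ref{comp}}\label{pcomp}

Let $U=\max u$, with $\tau U<1$. For an edge with $p_i\ne p_j$ write
\[ p_i=ay+\alpha_i\nu,\qquad p_j=ay+\alpha_j\nu, \]
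where $\nu$ is a unit normal to the line $\ell_{p_i}=\ell_{p_j}$ and $y$ lies on that line. Then $|\alpha_i|,|\alpha_j|<a$ and $a\cosh(d_e/2)\le U$. With $c=\sqrt{1-\tau^2a^2}$ we have
\[ \tau b_e^\tau=\bigl|\arctan(\tau\alpha_j/c)-\arctan(\tau\alpha_i/c)\bigr|. \]
It follows that $\sin(\tau b^\tau_e/2)\le\tau a$ and $\sin(\tau b^\tau_e)\ge\tau cm_e$. Since $c\ge\tanh(d_e/2)$, we get
\begin{equation}\label{edge}
b_e^\tau\cosh(d_e/2)\le\pi U,\qquad m_e\tanh(d_e/2)\le b_e^\tau .
\end{equation}
These inequalities also hold at $\tau=0$.

\medskip\noindent\emph{The heights are bounded.}
Since $U<1/\tau$, only small $\tau$ need attention. Let $z\in\mathcal R_\tau$ satisfy $\sum b_e^\tau\le S$, with $0<\tau\le1/(2S)$. Put $\kappa=\sqrt{1-\tau^2U^2}$. For a supporting normal $n$ of $\tau z$, with last coordinate $n^{(3)}$, let $\varphi(n)=\arccos(\kappa n^{(3)})$.

On the unit sphere of $X^\perp$, the function $\kappa n^{(3)}$ is the inner product with a vector of length $\kappa/\sqrt{1-\tau^2u(x)^2}\le1$. So $\varphi$ is $1$-Lipschitz on each polar triangle. At a highest point $x$ the vector $Ux$ supports, and $\varphi$ vanishes at the corresponding normal. Hence $\varphi\le2\tau S\le1$ at every node. There
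\[ \tan\varphi=\tau\sqrt{U^2-|p_i|^2}\,/\kappa, \]
so $U^2-|p_i|^2\le16S^2$. Letting $\tau\to0$ gives the same bound for $\tau=0$.

The disks $\{\ell_{p_i}\le U\}$ cover the surface and have areas $2\pi(U/|p_i|-1)$. These would all tend to zero if $U\to\infty$. So $U$ is bounded along our sequence.

\medskip\noindent\emph{There is a limit.}
If $d_e\ge1$, the second inequality in (\ref{edge}) gives $\psi_e\le3b_e^\tau$, and the first then bounds $d_e$. So every element of $\Gamma$ moves a given $x_t$ a bounded distance. Hence $\sigma$ and $x$ stay in compact sets. So do the $p_i$, since $\ell_{p_i}(x_t)\le U$ for $i\in t$.

Pass to a limit. The cells have bounded diameter, so the functions $u$ converge to $\min\ell_{p_i}$. As $|\nabla\log u|\le1$, the limit is either positive or identically zero. By equivariance some edge is live in the limit. If $u=0$ then $\Phi_e\to0$ on that edge, which is impossible. So $u$ is bounded below, and the $p_i$ are timelike.

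At the midpoint of a live segment $\tau u<1$, by strict convexity of $\ell_{p_i}$. So $b_e^\tau$ passes to the limit on live edges. Their ends have $p_i\ne p_j$, since otherwise $\Phi_e\to0$. Thus (P2) holds and the limit is a pattern.

\medskip\noindent\emph{The case $\epsilon=0$.}
We get $b^\tau_e=\psi_e$ on the live edges, and $b_e^\tau\le\psi_e$ whenever both ends of $e$ have $\tau|p|<1$. If $\tau u<1$ the limit is taut.

Otherwise there is an ideal vertex. The paths of lemma \ref{path} for the ridges at this vertex form a simple cycle of $\tau\psi$-length $2\pi$. In a horospherical section the normals of its nodes go once around the unit circle. So the angle between two of them is the length of the shorter arc, and the cycle is an equator.

\medskip\noindent\emph{The case $\epsilon>0$.}
Now $m_e\le\psi_ed_e/\epsilon$, so an edge is collapsed exactly when its ends have the same vector. Let $i=i(C)$. If $i$ had a collapsed edge, some triangle $ijj'$ would have $ij$ collapsed and $ij'$ live. Then $p_j=p_C$ and $jj'$ is live, contrary to lemma \ref{path}. So all edges at $i$ are live.

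Let $t=ijj'$ give a corner of $C$. The vectors $p_j$ and $p_{j'}$ lie on different dual segments issuing from $p_C$, and differ from $p_C$. So $jj'$ is live, and they also lie on a common dual segment. This forces them to be the far endpoints. Thus $j=i(C')$ and $j'=i(C'')$ for the two neighbouring cells.

The first and the last side of $c_i$ along a given ridge therefore belong to edges with the same ends. These are the same edge, as the lifted graph is simple. So the edges at $i$ correspond to the ridges of $C$, and all neighbours of $i$ have cells. By connectedness $z\in\mathcal R$. The exterior angles of $\tau z$ at a vertex sum to less than $2\pi$, by admissibility. So there is no ideal vertex, and $z\in\mathcal R_\tau$. \qed

\subsection{The Flat Limit: The Proof of Lemma \ref{flat}}\label{pflat}

For $\epsilon\ge0$ let $F(d)=\sqrt{d^2+\epsilon^2}$. For an arbitrary equivariant placement $y$ of the faces put
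\[ L(\sigma,y)=\sum_e\psi_eF\bigl(d(y_t,y_{t'})\bigr),\qquad \mathcal L(\sigma)=\min_yL(\sigma,y). \]
The function $L$ is proper and geodesically convex in $y$. For $\epsilon>0$ it is smooth, with positive definite Hessian in $y$. Indeed, a non-zero null vector would be parallel along every segment and tangent to it, which would put all the $y_t$ on one line.

\begin{fact}[\cite{Wp,W1,W2}]
Any two points of Teichm\"uller space are joined by a Weil-Petersson geodesic. At each of its points a non-constant geodesic is represented to second order by hyperbolic metrics
\[ g_s=g+sh+s^2(h^2/4+ag)+O(s^3). \]
Here $h$ is the real part of a non-zero holomorphic quadratic differential, and $a$ is a positive function depending continuously on $(g,h)$.
\end{fact}

Such an $h$ is traceless and satisfies the Codazzi equation. If $h^2/4=fg$, then $a=2(2-\Delta)^{-1}f$.

\medskip\noindent\emph{$\mathcal L$ is strictly convex along these geodesics.}
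First let $\epsilon>0$, so that the minimizer depends smoothly on $s$. Let $\gamma:[0,1]\to H^2$ be one of its segments, with variation field $v$ and acceleration field $w$. Let $\mathcal E=d^2$ be its energy. Write primes for derivatives along $\gamma$ and dots for derivatives in $s$, and put $A=v'+h\gamma'/2$. Then $\dot{\mathcal E}=2\int\ip A{\gamma'}$, and
\begin{align*}
\tfrac12\ddot{\mathcal E}
&=\int\Bigl(|v'|^2+|v\wedge\gamma'|^2+\ip{w'}{\gamma'}+2h(v',\gamma')\\
&\qquad\qquad+(\nabla_vh)(\gamma',\gamma')+\tfrac14|h\gamma'|^2+a|\gamma'|^2\Bigr)\\
&=\int\bigl(|A|^2+|v\wedge\gamma'|^2+a|\gamma'|^2\bigr)+\bigl[\ip{w+hv}{\gamma'}\bigr]_0^1 .
\end{align*}
The second equality uses $(\nabla_vh)(\gamma',\gamma')=h(v,\gamma')'-h(v',\gamma')$. By Cauchy-Schwarz $\dot{\mathcal E}^2/4\le F^2\int|A|^2$, so
\[ \ddot F\ge\frac1F\Bigl(d^2\min a+\bigl[\ip{w+hv}{\gamma'}\bigr]_0^1\Bigr). \]
In the weighted sum the boundary terms cancel, because $y$ is a minimizer. Hence
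\[ \ddot{\mathcal L}\ge\min a\,\sum\psi_ed_e^2/F(d_e). \]
Some $d_e$ is bounded below in terms of the systole. So this lower bound is positive, locally uniformly in $\sigma$ and uniformly as $\epsilon\to0$. Strict convexity for $\epsilon=0$ follows by uniform convergence.

\medskip\noindent\emph{Solutions minimize $L$.}
Let $(\sigma,u,x)$ solve $\Phi_{0,\epsilon}=\psi$ if $\epsilon>0$, or be taut for $(0,\psi)$ if $\epsilon=0$. Then $m_e=\psi_eF'(d_e)$ on live edges, and $m_e\le\psi_e$ on collapsed ones. Put $q_e=p_j-p_i$, and let $J$ be rotation by $\pi/2$. By (P2) a live segment lies on the line $q_e^\perp$ and has direction $Jq_e$.

Move each $x_t$ along a geodesic to $y_t$, with initial velocity $v_t$. The term of $L$ belonging to $e$ is convex, with initial derivative at least
\[ \ip{Jq_e}{v_{t'}}-\ip{Jq_e}{v_t}. \]
These numbers sum to zero, since the $q_e$ sum to zero around each face. So $x$ minimizes $L(\sigma,\cdot)$. Moreover:
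\begin{quote}
$(*)$ In any minimizer $y$, a segment of length $d>0$ lies on $q_e^\perp$, has direction $Jq_e$, and satisfies $m_e=\psi_eF'(d)$.
\end{quote}
For $\epsilon>0$ this holds because $y=x$. For $\epsilon=0$ every distance must be affine along the motion, with equality in the derivative bound. An affine distance which is not identically zero forces both ends to move along one line. This gives $(*)$ for edges live in $x$. For the others we have
\[ \psi_e|v_{t'}-v_t|=\ip{Jq_e}{v_{t'}-v_t}, \]
which gives $m_e=\psi_e$ and identifies the line and the direction.

By $(*)$, at any minimizer $y$ the derivative of $L$ in the direction $h$ is
\[ \frac12\sum_e\int_e\ip{h\gamma'}{Jq_e}=-\frac12\sum_e\Bigl\langle p_j-p_i,\int_eJh\Bigr\rangle=\frac12\sum_i\Bigl\langle p_i,\oint_{c_i}Jh\Bigr\rangle, \]
where the $c_i$ are the polygons of $y$. The tensor $Jh$ is symmetric and Codazzi, which says that it is closed as an $\R^{2,1}$-valued $1$-form. So this derivative vanishes at every minimizer. The minimizers form a compact set, so $\mathcal L$ has derivative zero at $\sigma$. Thus $\sigma$ is the unique minimum of $\mathcal L$.

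\medskip\noindent\emph{Conclusion.}
Two solutions, with vectors $p$ and $p'$, have the same $\sigma$. By $(*)$ we have $q'_e=q_e$ on the live edges of the first. By lemma \ref{path} these edges form a connected invariant graph containing every $i(C)$. On this graph $p'-p$ is constant and equivariant, hence zero. So $u'\le u$, and by symmetry $u'=u$. For $\epsilon>0$ the graph contains all nodes, which proves injectivity.

Suppose $\epsilon=0$ and the first solution is strict, with live graph $H$. By $(*)$ the live edges of the second lie in $H$. Since $p'=p$ on $H$, its path at every generic point of a ridge $r$ must be $H_r$. So the segments of $H$ agree in the two patterns, and all other edges are collapsed in both. Hence $x'=x$. \qed

\subsection{Isolation: The Proof of Lemma \ref{iso}}\label{piso}

After scaling we may take $\tau=1$. Let $z_k\to z$ be taut for $\psi_k\to\psi$, and let $H$ be the live graph of $z$. By lemma \ref{type} and local injectivity of the angles, it suffices to show that the edges off $H$ are collapsed in $z_k$ for large $k$.

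Suppose not, and pass to a subsequence along which the vectors converge. Let $n_i$ be the limiting normals. Let $n_i^*$ be the normals of a choice of vectors showing that $z$ is strict. The two agree at the nodes of $H$.

Let $X_t^k\in H^3$ be the point of the graph over $x_t^k$. Let $\delta_k>0$ be the largest distance $d(X^k_t,X^k_{t'})$ among the edges off $H$, so that $\delta_k\to0$. By (P1) and (P2), along a further subsequence and for each such edge,
\[ (X^k_{t'}-X^k_t)/\delta_k\to\omega_{ij}\,n_i\times n_j,\qquad\omega_{ij}=\omega_{ji}\ge0 . \]
The cross product is taken in the suitably oriented space $X_t^\perp$, and we set $\omega_{ij}=0$ when the limit is zero. Some $\omega_{ij}$ is positive. Whenever it is, the edge is live in $z_k$, and so
\begin{equation}\label{short}
\ip{n_i}{n_j}=\cos\psi_{ij}<\ip{n_i^*}{n_j^*}.
\end{equation}

Consider the finitely many collapsed edges at a vertex of $z$ where $\omega\ne0$. If a node $i$ of one of them is not on $H$, then all edges at $i$ are among them. Its polygon closes up, so $\sum_j\omega_{ij}n_j=\mu_in_i$ for some $\mu_i$. Let $f_i>0$ be the last coordinate of $n_i$. Then $\mu_i=\sum_j\omega_{ij}f_j/f_i$.

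Put $v_i=n_i^*-n_i$. This vanishes on $H$ and satisfies $\ip{v_i}{n_i}=-|v_i|^2/2$. Summing over the edges under consideration,
\begin{align*}
\sum\omega_{ij}\bigl(\ip{n_i^*}{n_j^*}-\ip{n_i}{n_j}\bigr)
&=\sum\omega_{ij}\ip{v_i}{v_j}-\frac12\sum_{i\notin H}\mu_i|v_i|^2\\
&=-\frac12\sum\omega_{ij}f_if_j\Bigl|\frac{v_i}{f_i}-\frac{v_j}{f_j}\Bigr|^2\le0 .
\end{align*}
This contradicts (\ref{short}). \qed

\section{The Volume Argument}\label{volume}

The pattern in theorem \ref{vol} is taut for the weight $\psi_0$ which equals $b_e$ on its live edges and $\psi_e$ elsewhere. So $Q=P(\psi_0)$ with $\psi_0\le\psi$. We study the volume along the segment $\psi_s=(1-s)\psi_0+s\psi$.

Tautness and type are locally semialgebraic conditions on $\sigma$, $p$, $x$ and the $\cos\psi_e$. So a compact interval on which $P(\psi_s)$ exists splits into finitely many pieces on which it is analytic and of constant type. On each piece the exterior angles $\beta_r$ are sums of weights, hence affine and non-decreasing in $s$. If $l_r$ is the length in $H^3$ of the edge over $r$, Schl\"afli's formula gives
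\begin{equation}\label{sch}
\frac{d}{ds}\Vol(P(\psi_s))=\frac12\sum_rl_r\frac{d\beta_r}{ds}\ge0 .
\end{equation}
The derivative is positive unless the angles, and so the polyhedron, are constant on the piece. It remains to cross the weights with an equator.

\begin{lemma}\label{wall}
Outside a countable union of sets of codimension at least two, every admissible weight $\psi_*$ has the following property. As $\psi'\to\psi_*$ through weights where $P(\psi')$ exists, $P(\psi')$ converges to a polyhedron $P_*$ with $u\le1$.
\end{lemma}

\begin{proof}
Fix a combinatorial diagram with $N$ ridges modulo $\Gamma$. The polyhedra with this diagram and with $\max u=1$ form a semialgebraic set $Y$. Scaling embeds $Y\times(0,1)$ in the set of compact ones, where the angles are locally injective. So $\dim Y\le N-1$, and the angle vectors with infinitely many preimages in $Y$ form a set of dimension at most $N-2$.

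For an element of $\Lambda(\psi_*)$ the angles are sums of weights over disjoint sets of edges, and such a summation map is onto. Hence, off a set as in the statement, the elements of $\Lambda(\psi_*)$ have only countably many polyhedra. Each of these has arbitrarily small clean balls around it.

If each had a clean ball containing no $P(\psi')$ with $\psi'$ generic and near $\psi_*$, finitely many such balls would cover them all. This contradicts upper semicontinuity. So by (\ref{dich}) one of them, $P_*$, is the limit along generic weights. By continuity of $P$ it is the limit along all weights where $P$ exists.
\end{proof}

\begin{lemma}\label{escape}
Let $\psi_k\to\psi_*$ and $P(\psi_k)\to P_*$. Then $\liminf\Vol(P(\psi_k))\ge\Vol(P_*)$. If $\psi_k<\psi_*$ in every coordinate, then $\Vol(P(\psi_k))\to\Vol(P_*)$.
\end{lemma}

\begin{proof}
The volume is the integral over the base of $\int_0^u(1-\zeta^2)^{-2}d\zeta$. The first claim is Fatou's lemma. For the second we need only look over a small disk $D$ centered at an ideal vertex of $P_*$.

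Each $P(\psi_k)$ comes from an element of $\Lambda(\psi_k)$, so we may assume that the patterns converge. Choose $\partial D$ to miss the limiting points $x_t$. The sum of the exterior angles which $\partial D$ crosses in $P(\psi_k)$ is eventually the $\psi_k$-length of a fixed collection of edges. Its $\psi_*$-length is $2\pi$, so its $\psi_k$-length is less than $2\pi$.

The polar polygons of the lift of $P(\psi_k)$ glue to a CAT(1) plane \cite{HR,S1}. We have just found a closed curve in it, of length less than $2\pi$, which winds once around the polar polygons of the vertices in $D$. Reshetnyak's theorem \cite{Re} says that such a curve is filled by a $1$-Lipschitz image of a convex region in a hemisphere. So these polygons have total area at most $2\pi$. That area is the total curvature of the vertices.

By Gauss-Bonnet, the area of the graph over $D$ is therefore at most the total turning of its boundary. The turning converges to that for $P_*$, which equals the area of the cusp over $D$. The area densities converge almost everywhere, so they converge in $L^1(D)$. They are at least $(1-u^2)^{-1}$, which dominates the volume density. Hence the volumes converge.
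\end{proof}

\begin{proof}[Proof of theorem \ref{vol}]
We first show $\Vol(P(\psi_0))\le\Vol(P(\psi))$ whenever $\psi_0\le\psi$ and both polyhedra exist. By continuity we may perturb the two weights. So assume that $\psi_0<\psi$ in every coordinate, that the segment avoids the exceptional set of lemma \ref{wall}, and that only finitely many of its points have an equator. Between these points the volume is non-decreasing by (\ref{sch}). At each of them the limit from the left is at most the limit from the right, by lemmas \ref{wall} and \ref{escape}. This proves the inequality.

Now suppose $P(\psi_0)\ne P(\psi)$. On the unperturbed segment let $[0,s_0]$ be the maximal interval on which $P(\psi_s)=P(\psi_0)$. It is closed, because a limit of taut patterns with a fixed compact polyhedron is taut. Then $s_0<1$, and just beyond $s_0$ the polyhedron exists and is not constant. The volume increases strictly there, by (\ref{sch}). The inequality already proved covers the rest of the segment.
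\end{proof}

\section{Generalizations and Comments}

\subsection{Interstices}

If the boundary of a face has length greater than $2\pi$, its disks should surround an interstice. Insert a node in that face and join it to the boundary nodes by edges of weight $\pi/2$. The new triangles have perimeter less than $2\pi$, and the decomposition is still polygonal. In a realization the new disk is orthogonal to its neighbours, and its plane truncates a hyperideal vertex. In this way the results above apply to every weight for which no face has perimeter exactly $2\pi$, with finite and truncated vertices mixed freely.

\subsection{Remaining Questions}

\begin{enumerate}
\item {\bf Equators.} For a weight with an equator, theorem \ref{main} gives uniqueness among compact polyhedra, and lemma \ref{comp} gives a limit which may have ideal vertices. We have not shown that this limit is always unique. A version of fact \ref{local} allowing cusps would be the natural tool.

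\item {\bf The sphere and the torus.} Neither is covered here. On the sphere a polyhedron can shrink to a Euclidean one, and a short cycle has no preferred side to collapse. A complete statement would have to account for both.

\item {\bf Other $3$-manifolds.} Tautness makes sense for hyperbolic $3$-manifolds with convex polyhedral boundary, and fact \ref{local} applies to their doubles. The flattening used in proposition \ref{one} is not available there. Does every strict pattern still have index one?
\end{enumerate}

\end{document}
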